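\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{thm}{section} \numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bV}{{\mathbb V}}
\newcommand{\I}{{\rm I}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\im}{im}
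\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Stability of coherent sheaves under Frobenius direct image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective scheme over an algebraically closed field of characteristic $p>0$, with Frobenius morphism $F$. We prove that $F_*$ preserves Gieseker semistability of coherent sheaves of all dimensions if and only if $\Omega^1_X$ is nef, and that it preserves Gieseker stability if $\Omega^1_X$ is ample on every curve. For smooth $X$ we also determine when Gieseker semistability of torsion free sheaves is preserved. With no hypothesis on $K_X$, we find the least constant $C$ such that the instabilities satisfy $p\,\I(F_*W)\le \I(W)+C$ for all vector bundles $W$.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $X$ be a projective $k$-scheme with an ample line bundle $\sO_X(1)$ of class $H$, and let $F:X\to X$ be the absolute Frobenius morphism. Since $k$ is perfect, $F$ may be replaced by the relative Frobenius throughout, and we treat it as a finite morphism of $k$-schemes. If $X$ is a smooth variety of dimension $n$, degrees and slopes $\mu$ are computed with $H^{n-1}$. For a torsion free sheaf $E$ we then put
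$$\I(E)=\mu_{\max}(E)-\mu_{\min}(E),\qquad
L_{\min}(E)=\lim_{e\to\infty}\frac{\mu_{\min}(F^{e*}E)}{p^e}.$$

For smooth $X$ with $K_X\cdot H^{n-1}\ge0$, Sun \cite[Theorem 4.8, Corollary 4.9]{S1} proved that every vector bundle $W$ satisfies
\begin{equation}\label{sun}
\I(F_*W)\le p^{n-1}\rk(W)\max_\ell \I(W\otimes{\rm T}^\ell(\Omega^1_X)),
\end{equation}
where the ${\rm T}^\ell$ are the truncated symmetric powers. On a curve of genus $g$ he showed that $F_*$ preserves semistability if $g\ge1$ and stability if $g\ge2$ (see also \cite{LP}, \cite{MP}). On surfaces with semistable cotangent bundle of positive slope, line bundles are treated in \cite{KS}, \cite{S2}, and bundles of rank $r$ with $p>r(r-1)^2$ in \cite{LZ}. Li and Yu \cite{LY} bound $\I(F_*W)$ by expressions which grow with $\rk(W)$. All these results concern slope stability of torsion free sheaves on smooth varieties.

Our main result (Theorem \ref{main}) concerns Gieseker stability of sheaves of every dimension, on a scheme which may be singular, reducible or nonreduced. It says that
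$$F_*\ \text{preserves Gieseker semistability}\iff \Omega^1_X\ \text{is nef}.$$
Moreover, $\Omega^1_X$ is ample on every curve if and only if, in addition, $F_*$ creates no new subsheaves with the same reduced Hilbert polynomial in semistable sheaves of positive dimension. In that case $F_*$ preserves Gieseker stability. Sun's theorem on curves is the smooth one-dimensional case. The equivalence comes from a criterion for an arbitrary finite morphism $f:Y\to X$: the functor $f_*$ preserves Gieseker semistability exactly when $f_*\sO_Y$ is nef (Theorem \ref{finite}).

For torsion free sheaves on a smooth variety we prove two more results. First, $F_*$ preserves their Gieseker semistability if and only if some $F^{e*}\Omega^1_X$ is an extension of a numerically flat bundle by a bundle with $L_{\min}>0$ (Theorem \ref{tf}). Second, in place of \eqref{sun} we obtain
\begin{equation}\label{opt}
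\I(W)\le p\,\I(F_*W)\le \I(W)+2c(X)
\end{equation}
on every smooth $X$ (Theorem \ref{bound}). Here $-c(X)$ is the infimum of $\mu(\sR)/p^e$ over the quotient algebras $\sR$ of $F^{e*}(F^*F_*\sO_X)$, $e\ge 0$. The bound involves neither $\rk(W)$ nor auxiliary tensor products, and the constant is the best possible \emph{for each} $(X,H)$. It vanishes exactly when $L_{\min}(\Omega^1_X)\ge0$. In dimension at most two we express $c(X)$ by the slopes of the Frobenius pull-backs of $\Omega^1_X$. The same expression is an upper bound in every dimension, but it is too large on certain threefolds (Proposition \ref{example}).

The idea of the proof is the following. If $E\subset F_*W$ is the maximal destabilizing subsheaf, we want the multiplication $F_*\sO_X\otimes E\to F_*W/E$ to vanish, for then $E$ comes from a subsheaf of $W$. So we have to show that tensoring with a nef sheaf does not lower the minimal reduced Hilbert polynomial (Proposition \ref{tensor}). For a globally generated sheaf this is obvious. In general we pass to a space of generating sections. That space is not proper, but its sheaves have a Hilbert polynomial, defined by intersecting with the zero section. The theorem of Fulton and Lazarsfeld \cite{FL} implies that this polynomial is nonnegative.

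Some ingredients are adapted from earlier work. For smooth $X$, our filtration of $F^*F_*\sO_X$ is the canonical one of \cite{JRXY}, \cite{S1}, and Mallory \cite{Ma} used it to show that $F_*\sO_X/\sO_X$ is nef or ample exactly when $\Omega^1_X$ is. Lemma \ref{average} is a variant of the usual descent of destabilizing subsheaves under a group action. Lemma \ref{balanced} is in the spirit of the proofs of tensor product theorems by invariant theory (cf. \cite{RR}, \cite{BC}).

\section{Tensor product with a nef sheaf}

Sheaves are coherent unless stated otherwise, and subvarieties are closed and integral. We recall two facts about a torsion free sheaf $E$ on a smooth projective variety. For $e\gg0$ the Harder--Narasimhan quotients of $F^{e*}E$ are strongly semistable, that is, all their Frobenius pull-backs are slope semistable \cite[Theorem 2.7]{L1}. Tensor products and symmetric powers of strongly semistable sheaves are strongly semistable modulo torsion (\cite[Theorem 3.23]{RR}, \cite[Theorem 6.1]{L1}). If $L$ is a line bundle and $U$ is the open set where $E$ is locally free, these facts give
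\begin{equation}\label{sym}
H^0(U,L\otimes\Sym^aE^\vee)\ne0\ \Longrightarrow\ \deg L\ge a\,L_{\min}(E).
\end{equation}
A bundle on a curve is nef (resp. ample) if and only if $L_{\min}\ge0$ (resp. $L_{\min}>0$); see \cite{Ba}.

\begin{defn}
A sheaf $B$ on a projective scheme $X$ is \emph{nef} (resp. \emph{ample on curves}) if, for every nonconstant map $g:C\to X$ from a smooth connected projective curve, $g^*B/{\rm torsion}$ is a nef (resp. ample) bundle, possibly zero.
\end{defn}

Both properties pass to quotients, extensions and tensor products, and both can be tested after a finite surjective pull-back.

Polynomials are ordered by their values at $m\gg0$. Fix a class $\gamma\in K^0(X)_\Q$ of rank one and put $P(E)(m)=\chi(E(m)\otimes\gamma)$. We take $\gamma=1$ outside this section, except where stated in Section 4. When sheaves of dimension at most $d$ are considered, $r(E)$ is $d!$ times the coefficient of $m^d$ in $P(E)$, and $\bar P(E)=P(E)/r(E)$.

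A sheaf $E$ of dimension $d$ is \emph{semistable} (resp. \emph{stable}) if every nonzero proper subsheaf $E'$ satisfies $P(E')\le r(E')\bar P(E)$ (resp. $<$). Such a sheaf is pure. For $\gamma=1$ this is Gieseker stability. Harder--Narasimhan and Jordan--H\"older filtrations exist by \cite[Sections 1.3, 1.5]{HL}, whose proofs are not affected by $\gamma$.

\begin{lem}\label{descent}
Let a group $\Gamma$ act on a variety $S$, transitively on $S(k)$. Let $M$ be a sheaf on a scheme $U$ of finite type over $k$, and $\pi:U\times S\to U$ the projection. Then every $\Gamma$-invariant subsheaf $Q\subset\pi^*M$ is $\pi^*M'$ for a unique $M'\subset M$. The same holds for fibre bundles which are Zariski locally of this form.
\end{lem}

\begin{proof}
The image $M'$ of $Q|_{U\times s}\to M$ does not depend on $s\in S(k)$. Since $S$ is reduced, a section of $\pi^*(M/M')$ over a product of affine open sets is zero if it vanishes on all the slices $U\times s$. Hence $Q\subset\pi^*M'$. The quotient restricts to zero on every slice, so it is zero. Uniqueness is clear, and it allows us to glue.
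\end{proof}

\begin{lem}\label{average}
Let a group $\Gamma$ act on a noetherian scheme and on a sheaf over it. Let $\sL$ be a $\Gamma$-stable set of subsheaves, closed under finite sums and intersections. Let $r:\sL\to\Z_{\ge0}$ and $\theta:\sL\to\mathbb R[m]$ be $\Gamma$-invariant functions such that $r$ is nondecreasing,
$$\theta(Q+Q')+\theta(Q\cap Q')=\theta(Q)+\theta(Q'),$$
and $\theta(Q')\le\theta(Q)$ whenever $Q'\subset Q$ and $r(Q')=r(Q)$. Then for each $Q\in\sL$ there is a $\Gamma$-invariant $\tilde Q\in\sL$ with $\theta(\tilde Q)\ge\theta(Q)$.
\end{lem}

\begin{proof}
Choose $Q_0\in\sL$ with $\theta(Q_0)\ge\theta(Q)$ and $r(Q_0)$ minimal. Then $\theta(Q')\le\theta(Q_0)$ for all $Q'\subset Q_0$ in $\sL$, and the translates $\sigma Q_0$ have the same property. So $\theta(Q''+\sigma Q_0)\ge\theta(Q'')$ for all $Q''\in\sL$ and $\sigma\in\Gamma$. The sum of all the translates of $Q_0$ is a finite sum, and we take it as $\tilde Q$.
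\end{proof}

We write $0^!$ for intersection with the zero section of a vector bundle. The theorem of Fulton and Lazarsfeld (\cite[Theorem II]{FL}, see also \cite[Section 12.1]{Fu}) says that $\deg0^![T]>0$ for an irreducible cone $T$ of dimension $b$ in an ample bundle of rank $b$ on a projective variety. We need its standard extension to nef bundles (cf. \cite{DPS}).

\begin{lem}\label{FL}
Let $V$ be a nef bundle of rank $b$ on a projective variety $Z$, and $T$ a subvariety of dimension $b+j$ of its total space, $j\ge 0$. If $L_1,\dots,L_j$ are nef divisors on $Z$, then $L_1\cdots L_j\cdot0^![T]\ge0$.
\end{lem}

\begin{proof}
By continuity and homogeneity we may assume that the $L_i$ are very ample. Cutting $T$, we reduce to $j=0$, and we may assume $b>0$. Replacing $T$ by the components of the normal cone to $T\cap Z$ in $T$, we may assume that $T$ is a cone.

Let $A$ be an ample line bundle. The degree of $0^![T\otimes A^t]$ in $V\otimes A^t$ is a polynomial $\varphi(t)$. Indeed, it is $\int_Tc_b(V\otimes A^t)$ if $T$ lies in the zero section, and $\int_{\bP(T)}c_{b-1}((V/\sO(-1))\otimes A^t)$ otherwise. The bundle $F^{e*}V\otimes A$ is ample. The quoted theorem for the cone induced by $T$ in this bundle, together with the projection formula, gives $\varphi(p^{-e})>0$. Hence $\varphi(0)\ge0$.
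\end{proof}

Let $V_1\to V_0\to B\to0$ be a presentation of a sheaf $B$ by vector bundles on $X$. Put $R=\rk V_0$ and let $\pi:\bV\to X$ be the total space of $V_0$. For a sheaf $Q$ on $\bV$ define
$$P(Q)=\sum_i(-1)^iP\big({\mathcal T}or_i^{\sO_\bV}(Q,\sO_X)\big),$$
where $X\subset\bV$ is the zero section. This function is additive, and $P(\pi^*M)=P(M)$. By Riemann--Roch for singular schemes \cite[Theorem 18.3]{Fu},
\begin{equation}\label{RR}
P(Q)(m)=\deg0^!\big(\exp(mH)\ch(\gamma)\td(V_0)^{-1}\cap\tau(Q)\big).
\end{equation}
In particular $P(Q)=0$ if $\dim Q<R$. For a subvariety $S\subset\bV$ of dimension $R+j$, put $z(S)=H^j\cdot0^![S]$ if $j\ge0$, and $z(S)=0$ if $j<0$. For $j\ge0$ we have
\begin{equation}\label{lead}
P(\sO_S)=z(S)\,m^j/j!+\text{lower terms}.
\end{equation}
We call $S$ \emph{null} if $z(S)=0$. The vector group $V_1$ acts on $\bV$ by translations. The words \emph{invariant} and \emph{equivariant}, used alone, refer to this action.

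\begin{lem}\label{positive}
Assume that $B$ is nef, and let $S\subset\bV$ be an invariant subvariety.
\begin{itemize}
\item[(i)] $z(S)\ge0$.
\item[(ii)] If $S$ is null, so is every invariant subvariety of $S$.
\item[(iii)] If $S$ is null, then $P(\sO_S)=0$.
\item[(iv)] Every equivariant sheaf $Q$ has $P(Q)\ge0$. If $P(Q)=0$, its support is a finite union of null invariant subvarieties.
\end{itemize}
\end{lem}

\begin{proof}
Let $Q\ne0$ be equivariant. Its associated subvarieties are invariant, because $V_1\to X$ is smooth with geometrically irreducible fibres. Its invariant sections form a quasi-coherent subsheaf of $\pi_*Q$. This subsheaf is nonzero, because $V_1$ is locally the unipotent group $\mathbb G_a^s$. So $Q(a)$ has a nonzero invariant global section for $a\gg0$.

Take an associated subvariety $S_0$ of $Q$ which is minimal for inclusion. The subsheaf of $Q$ killed by its ideal is equivariant, nonzero, and torsion free on $S_0$. An invariant section of a twist of it gives an equivariant injection $\sO_{S_0}(-a)\to Q$. Repeating this and using the noetherian property, we obtain:
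\begin{equation}\label{dev}
\text{$Q$ has a finite filtration with quotients $\sO_{S_i}(-a_i)$, $S_i$ invariant.}
\end{equation}

(i) Let $\dim S=R+j$, and let $Z$ be the closure of $\pi(S)$. Choose a blow-up $\nu:Z'\to Z$ such that $B'=\nu^*(B|_Z)/{\rm torsion}$ is locally free, say of rank $b$. It is nef. Let $q:\nu^*V_0\to B'$ be the surjection of total spaces. Over the generic point of $Z'$, the kernel of $q$ is the image of $V_1$. Hence the strict transform of $S$ is $S'=q^{-1}(T)$ for a subvariety $T\subset B'$ of dimension $b+j$ which dominates $Z'$. Put $h=\nu^*H$. For $j\ge0$, Lemma \ref{FL} gives
\begin{equation}\label{model}
z(S)=h^j\cdot0^![S']=h^j\cdot0^![T]\ge0.
\end{equation}

(ii) Let $S_1\subsetneq S$ be an invariant subvariety. We may assume $j\ge1$. For some $a>0$ there is a nonzero invariant section of $\sO_S(a)$ vanishing on $S_1$. Its divisor $\sum m_iD_i$ has invariant components, and $a\,z(S)=\sum m_iz(D_i)$. By (i) all the $D_i$ are null. One of them contains $S_1$, and we conclude by induction on $\dim S$.

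(iii) We may assume $j\ge0$. By induction on $\dim S$, by (ii) and by \eqref{dev}, $P$ vanishes on equivariant sheaves supported on a proper closed subset of $S$. Denote the proper birational map $S'\to S$ again by $\nu$. The sheaves $\nu_*\sO_{S'}/\sO_S$ and $R^i\nu_*\sO_{S'}$, $i>0$, are of this kind. Therefore $P(\sO_S)=\sum(-1)^iP(R^i\nu_*\sO_{S'})$. Now $\tau$ commutes with $\nu_*$, and $\tau(\sO_{S'})=\td(\ker q)\cap q^*\tau(\sO_T)$. So \eqref{RR} becomes
$$P(\sO_S)(m)=\deg0^!\big(\exp(mh)\ch(\nu^*\gamma)\td(B')^{-1}\cap\tau(\sO_T)\big).$$
It suffices to show that $\deg0^![T_1]=0$ for every subvariety $T_1\subset T$ of dimension $b$.

Let $D$ be the exceptional Cartier divisor of $Z'\to Z$, and choose $a>0$ such that $A=ah-D$ is ample. The class $D\cdot[T]$ is effective, since $T$ dominates $Z'$. Also $(ah)^j-A^j=D\sum_{i<j}(ah)^iA^{j-1-i}$. Lemma \ref{FL} therefore gives
$$0\le A^j\cdot0^![T]\le(ah)^j\cdot0^![T]=0.$$
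The required vanishing follows from (ii), applied to the bundle $B'$ on $(Z',A)$ with $V_1=0$.

(iv) By (i), (iii) and \eqref{lead}, each quotient in \eqref{dev} has $P=0$ if $S_i$ is null, and $P>0$ otherwise.
\end{proof}

\begin{prop}\label{tensor}
Let $E$ and $G$ be semistable sheaves of dimension $d$ on a projective scheme $X$, and let $\phi:B\otimes E\to G$ be a nonzero map.
\begin{itemize}
\item[(i)] If $B$ is nef, then $\bar P(E)\le\bar P(G)$.
\item[(ii)] If $B$ is ample on curves and $d\ge1$, then $\bar P(E)<\bar P(G)$.
\end{itemize}
\end{prop}

\begin{proof}
Choose a presentation $V_1\to V_0\to B\to0$ with $\rk V_0=v$, and an integer $N>v+\dim X$. We apply the construction above to the induced presentation of $B^{\oplus N}$. Thus $\bV$ is the space of maps $\sO^N\to V_0$, and $R=Nv$. Let $\bS\subset\bV$ be the open set of surjective maps. Its complement has codimension $N-v+1$ in every fibre, so it has dimension less than $R$. Hence two subsheaves of $\pi^*M$ which agree on $\bS$ have the same $P$. The group $\Gamma={\rm GL}_N(k)$ acts on $\bV$, preserving $P$ and equivariance, and Lemma \ref{descent} applies to $\bS\to X$.

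Let $M$ be semistable of dimension $d$, and let $\sL$ be the set of equivariant subsheaves $Q\subset\pi^*M$. By Lemma \ref{positive} we have $0\le P(Q)\le P(M)$. Let $r(Q)$ be $d!$ times the coefficient of $m^d$ in $P(Q)$. It is a nonnegative integer by \eqref{lead} and \eqref{dev}. By Lemma \ref{positive} (iv), the functions $r$ and $\theta=P-r\bar P(M)$ satisfy the hypotheses of Lemma \ref{average}. A $\Gamma$-invariant member of $\sL$ agrees on $\bS$ with some $\pi^*M'$, and so has $\theta\le0$. Consequently
\begin{equation}\label{pull}
P(Q)\le r(Q)\bar P(M)\quad\text{for all equivariant }Q\subset\pi^*M.
\end{equation}

(i) The tautological map $\sO^N\to\pi^*V_0\to\pi^*B$ is equivariant, and it is surjective on $\bS$. Together with $\phi$ it defines an equivariant map
$$\psi:\pi^*E^{\oplus N}\to\pi^*G,$$
whose image agrees with $\pi^*\im\phi$ on $\bS$. We apply \eqref{pull} to $\ker\psi$ and use the semistability of $G$. This gives
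\begin{equation}\label{sandwich}
r(\im\phi)\bar P(E)\le P(\im\phi)\le r(\im\phi)\bar P(G).
\end{equation}
Since $G$ is pure, $r(\im\phi)>0$, and (i) follows.

(ii) Suppose $\bar P(E)=\bar P(G)$. Passing to Jordan--H\"older factors, we may assume that $E$ and $G$ are stable. Then $\phi$ is surjective by \eqref{sandwich}. We shall construct a right inverse of $\psi$ on all of $\bV$. This is absurd, because $\psi$ vanishes on the zero section.

Call an equivariant subsheaf of $\pi^*E$ or $\pi^*E^{\oplus N}$ \emph{tight} if equality holds in \eqref{pull}. Sums and intersections of tight subsheaves are tight, and $\ker\psi$ is tight. Choose a tight $Q_0\subset\pi^*E$ with $r(Q_0)$ positive and minimal. The sum of its $\Gamma$-translates is tight. By Lemma \ref{descent} and the stability of $E$, it equals $\pi^*E$ on $\bS$. So $\pi^*E^{\oplus N}$ is, on $\bS$, a sum of tight subsheaves $Q_1,\dots,Q_l$ with the following property: every tight $Q'\subset Q_i$ has $P(Q')=0$ or $P(Q_i/Q')=0$.

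We go through the $Q_i$ in order. Let $Q'$ be the intersection of $Q_i$ with the sum of $\ker\psi$ and the sheaves already kept. We keep $Q_i$ if $P(Q')=0$, and discard it otherwise. By Lemma \ref{positive} (iv), the sheaves kept form a direct complement of $\ker\psi$ outside a closed set $\Delta$, which is the union of $\bV\setminus\bS$ and finitely many null invariant subvarieties. So $\psi$ has a right inverse on $\bV\setminus\Delta$.

The set $\Delta$ contains no fibre $\bV_x$, $x\in X$. Otherwise, being closed, it would contain a fibre over a closed point. Such a fibre is invariant and has $z=1$, against Lemma \ref{positive} (ii).

If $x$ is not closed, then $\Delta\cap\bV_x$ has codimension at least two in $\bV_x$. Otherwise some null invariant $S\subset\Delta$ meets $\bV_x$ in codimension one. Then $S$ meets in codimension one all fibres over a dense open subset of $\overline{\{x\}}$. Choose an integral curve $Z\subset\overline{\{x\}}$ meeting this subset. Then $S\cap\pi^{-1}(Z)$ has a component $S_1$ of dimension $R$ dominating $Z$, and $S_1$ is invariant and null. Use \eqref{model} for $S_1$, with $Z'$ the normalization of $Z$. Here $B'$ is ample and $T\subset B'$ is a divisor dominating $Z'$. The equation of $T$ is a section of the pull-back of a line bundle $L$ on $Z'$. It has a nonzero component in $H^0(L\otimes\Sym^aB'^\vee)$ for some $a\ge1$. By \eqref{sym}, $z(S_1)=\deg L>0$, a contradiction.

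Let $y\in\Delta$ lie over a point $x$ of the support of $E$. Then
$${\rm depth}\,(\pi^*E)_y={\rm depth}\,E_x+\dim\sO_{\bV_x,y}\ge2.$$
Indeed, if $x$ is not closed, the second term is at least $2$. If $x$ is closed, both terms are at least $1$, since $E$ is pure of positive dimension. So the right inverse extends to a map $\psi':\pi^*G\to\pi^*E^{\oplus N}$ on $\bV$. As $\Delta$ contains no fibre, it contains no associated point of $\pi^*G$. Hence $\psi\psi'={\rm id}$ everywhere.
\end{proof}

\section{Stability on projective schemes}

In this section $X$ is any projective scheme, and stability is Gieseker stability.

\begin{thm}\label{finite}
Let $f:Y\to X$ be a finite morphism, and polarize $Y$ by $f^*H$. The following are equivalent.
\begin{itemize}
\item[(a)] $f_*W$ is semistable for every semistable sheaf $W$ on $Y$.
\item[(b)] The same holds for every semistable $W$ of dimension one.
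\item[(c)] $f_*\sO_Y$ is nef.
\end{itemize}
\end{thm}

\begin{proof}
Put $\sA=f_*\sO_Y$. Sheaves on $Y$ are the same as $\sA$-modules, with the same Hilbert polynomials. Clearly (a) implies (b).

Assume (c), and let $W$ be semistable. Then $f_*W$ is pure. Let $E$ be the first step of its Harder--Narasimhan filtration. By Proposition \ref{tensor} (i), $\sA\otimes E$ has no nonzero map to the other quotients of this filtration. Hence it has none to $f_*W/E$. So $E$ is an $\sA$-submodule, and the semistability of $W$ forces $E=f_*W$. This is (a).

Assume (b). For a sheaf $E$ of dimension at most one, let $\hat\mu_{\min}(E)$ be the minimum of $\chi/r$ over its pure quotients of dimension one, or $+\infty$ if there are none. We claim that
\begin{equation}\label{adj}
\hat\mu_{\min}(\sA\otimes E)\ge\hat\mu_{\min}(E).
\end{equation}
We may assume that $f^*E$ has dimension one. Let $W_0$ be its quotient by its maximal subsheaf of dimension zero. Then $f_*W_0$ is the corresponding quotient of $\sA\otimes E=f_*f^*E$. By (b), $f_*$ takes the Harder--Narasimhan filtration of $W_0$ to that of $f_*W_0$. Let $W$ be the last quotient of $W_0$. The left side of \eqref{adj} is the value of $\chi/r$ on the semistable sheaf $f_*W$. Adjunction gives a nonzero map $E\to f_*W$, and \eqref{adj} follows.

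If $\sA$ is not nef, there are a nonconstant $g:C\to X$ and an invertible quotient $L$ of $g^*\sA$ with $\deg L<0$. Then $g_*(L^N)$ is a quotient of $\sA^{\otimes N}\otimes g_*\sO_C$. Applying \eqref{adj} $N$ times, we get
$$\frac{N\deg L+\chi(\sO_C)}{\deg g^*H}\ge\hat\mu_{\min}(g_*\sO_C).$$
This fails for large $N$, which proves (c).
\end{proof}

Let $\sP=F^*F_*\sO_X$. It is the algebra of the fibre product of $F$ with itself. The ideal $J$ of the diagonal is nilpotent, its local sections have $p$-th power zero, and
\begin{equation}\label{P}
\sP=\sO_X\oplus J,\qquad J/J^2=\Omega^1_X,\qquad
\Sym^\ell\Omega^1_X\twoheadrightarrow J^\ell/J^{\ell+1}.
\end{equation}
None of this requires $F$ to be flat.

\begin{thm}\label{main}
Let $X$ be a projective scheme over $k$.
\begin{itemize}
\item[(i)] $F_*W$ is semistable for every semistable sheaf $W$ if and only if $\Omega^1_X$ is nef.
\item[(ii)] $\Omega^1_X$ is ample on curves if and only if the following holds for every semistable $W$ of positive dimension: $F_*W$ is semistable, and each of its subsheaves with the same reduced Hilbert polynomial is $F_*W'$ for some $W'\subset W$.
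\item[(iii)] If $\Omega^1_X$ is ample on curves, then $F_*W$ is stable for every stable sheaf $W$.
\end{itemize}
\end{thm}

\begin{proof}
Put $\sA=F_*\sO_X$ and let $B$ be the cokernel of $\sO_X\to\sA$, so that $F^*B\cong J$. By \eqref{P}, $\sA$ is nef if and only if $\Omega^1_X$ is nef. Likewise $B$ is ample on curves if and only if $\Omega^1_X$ is. Since $F^*H=pH$ defines the same stability as $H$, (i) follows from Theorem \ref{finite}.

Let $\Omega^1_X$ be ample on curves, and let $W$ be semistable of positive dimension. Let $0\ne E\subsetneq F_*W$ have the same reduced Hilbert polynomial as $F_*W$. Then $E$ and $F_*W/E$ are semistable with this reduced polynomial. The multiplication $\sA\otimes E\to F_*W/E$ factors through $B\otimes E$, so it vanishes by Proposition \ref{tensor} (ii). Thus $E=F_*W'$. This proves one direction of (ii). It also proves (iii), the case of dimension zero being trivial.

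For the other direction we may assume, by (i), that $\Omega^1_X$ is nef but not ample on curves. Then there is $g:C\to X$, birational onto its image, with $L_{\min}(g^*\Omega^1_X/{\rm torsion})=0$. So some $F^{e*}g^*\Omega^1_X$ has a semistable quotient bundle $Q\ne0$ of degree zero. Put $u=F^{e+1}\circ g$. By \eqref{P}, the algebra $\sO_C\oplus Q$ with $Q^2=0$ is a quotient of $u^*\sA$. Hence $u_*(\sO_C\oplus Q)$ is an $\sA$-module, and we write it as $F_*W$.

The sheaf $g_*(\sO_C\oplus Q)$ is semistable, since its saturated subsheaves are direct images of subbundles. By (i), $F_*W=F^{e+1}_*g_*(\sO_C\oplus Q)$ is semistable, and therefore so is $W$. The proper direct summand $u_*\sO_C$ of $F_*W$ has the same reduced Hilbert polynomial. It generates $F_*W$ as an $\sA$-module, so it is not of the form $F_*W'$.
\end{proof}

\begin{cor}
Let $\Omega^1_X$ be ample on curves. If $W_1$ and $W_2$ are semistable of positive dimension and $\bar P(W_1)=\bar P(W_2)$, then
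$$\Hom(W_1,W_2)=\Hom(F_*W_1,F_*W_2).$$
\end{cor}

\begin{proof}
Apply Theorem \ref{main} (ii) to the graph of a map $F_*W_1\to F_*W_2$.
\end{proof}

\begin{rmk}
The converse of (iii) is false, which is the reason for the form of (ii). Let $X=C\times\Spec k[t]/(t^2)$, with $C$ a smooth curve of genus at least two. Stable sheaves on $X$ are killed by $t$, so $F_*$ preserves stability. But $\Omega^1_X|_C$ has a trivial summand. We do not give a criterion for the preservation of stability alone.
\end{rmk}

\section{The case of torsion free sheaves}

From now on $X$ is a smooth projective variety of dimension $n\ge1$. Let $\sA$ be a coherent commutative $\sO_X$-algebra. Ranks and degrees of $\sA$-modules are taken over $\sO_X$.

Let $\theta$ be either the degree or the polynomial $P$ attached to some $\gamma$. In both cases $\theta$ is additive, and nonnegative on torsion sheaves. Put $\bar\theta=\theta/\rk$. For torsion free $E\ne0$, let $\bar\theta_{\min}(E)$ be the value of $\bar\theta$ on the last Harder--Narasimhan quotient for $\theta$. For an $\sA$-module $M$ we write
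$$M\ge t\quad\text{if}\quad\theta(G)\ge t\rk G\ \text{ for all quotient $\sA$-modules $G$ of $M$}.$$
This property passes to quotients and extensions.

\begin{prop}\label{slopetensor}
Let $\theta=\deg$. If $M$ is an $\sA$-module with $M\ge t$, and $E\ne0$ is a torsion free sheaf, then $M\otimes E\ge t+L_{\min}(E)$.
\end{prop}

\begin{proof}
Put $\lambda=L_{\min}(E)$ and fix $N>\rk E$. Let $U$ be the open set where $E$ is locally free. Its complement has codimension at least two, so we may work on $U$. In the bundle of lines in ${\mathcal H}om(\sO_U^N,E)$, let $\pi:T\to U$ be the open set of surjective maps. Its complement also has codimension at least two. Every line bundle on $T$ is uniquely of the form $\pi^*L\otimes\sO(a)$, and we define its degree to be $\deg L-a\lambda$. By \eqref{sym}, effective divisors have nonnegative degree. Taking determinants, we get an additive degree for sheaves on $T$. It is nonnegative on torsion sheaves, invariant under ${\rm GL}_N(k)$, and compatible with $\pi^*$.

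Apply Lemma \ref{average} to the $\pi^*\sA$-submodules of $\pi^*M$, with the functions $\rk$ and $\deg-t\rk$. By Lemma \ref{descent}, the ${\rm GL}_N(k)$-invariant submodules come from $M$. Since $M\ge t$, the function $\deg-t\rk$ is therefore maximal on $\pi^*M$ itself. This means that $\pi^*M\ge t$. The tautological surjection $\sO(-1)^N\to\pi^*E$ makes $\pi^*(M\otimes E)$ a quotient of $(\pi^*M\otimes\sO(-1))^N$, and the latter is $\ge t+\lambda$.
\end{proof}

A \emph{pair} $(E,G)$ consists of a torsion free sheaf $E\ne0$ and a quotient $\sA$-module $G$ of $\sA\otimes E$. For $E'\subset E$, let $\sA E'$ be the image of $\sA\otimes E'$ in $G$. The \emph{ratio} of the pair is $\rho=\rk G/\rk E$. The pair is \emph{balanced} if $\rk(\sA E')\ge\rho\rk E'$ for all $E'\subset E$.

\begin{lem}\label{balanced}
If $(E,G)$ is balanced for $\sA$, then $(F^*E,F^*G)$ is balanced for $F^*\sA$. For a constant $c$, the following are equivalent.
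\begin{itemize}
\item[(a)] $\sA\otimes E\ge\bar\theta_{\min}(E)-c$ for every torsion free $E\ne0$.
\item[(b)] $\theta(G)\ge(\bar\theta(E)-c)\rk G$ for every balanced pair $(E,G)$.
\end{itemize}
Moreover, {\rm(b)} holds for a given balanced pair as soon as {\rm(a)} holds for the Harder--Narasimhan quotients of $E$.
\end{lem}

\begin{proof}
The first assertion concerns generic fibres. If $(E,G)$ is balanced, so is $(E^{\oplus s},G^{\oplus s})$. Indeed, let $E'\subset E^{\oplus s}$ have image $E''$ in the last summand. Then
$$\rk\sA E'\ge\rk\sA E''+\rk\sA(E'\cap E^{\oplus(s-1)}),$$
and we use induction on $s$. After a finite extension $K'$ of $K=k(X)$, the pair is such a direct sum as a pair over $K$, and $K'$-subspaces are $K$-subspaces. This proves the assertion.

Let $(E,G)$ be balanced of ratio $\rho$. Let $E_1\subset\dots\subset E_s=E$ be the Harder--Narasimhan filtration, with values $t_1>\dots>t_s$ of $\bar\theta$ on the quotients. Put $g_i=\rk\sA E_i$ and $g_0=0$. The module $\sA E_i/\sA E_{i-1}$ is a quotient of $\sA\otimes(E_i/E_{i-1})$. So (a) for these quotients gives
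$$\theta(G)+c\rk G\ge\sum_it_i(g_i-g_{i-1})=t_sg_s+\sum_{i<s}(t_i-t_{i+1})g_i\ge\rho\,\theta(E).$$
The last step uses $g_i\ge\rho\rk E_i$, with equality for $i=s$. This is (b).

Assume (b), and let $(E,G)$ be any pair. Choose a saturated $E_1\ne0$ in $E$ which minimizes $\rk\sA E_1/\rk E_1$, and repeat with the pair $(E/E_1,G/\sA E_1)$. We obtain a filtration of $E$ such that the pairs $(E_i/E_{i-1},\sA E_i/\sA E_{i-1})$ are balanced. By minimality their ratios satisfy $\rho_1\le\rho_2\le\cdots$. With $\rho_0=0$ and $E_0=0$ we get
\begin{align*}
\theta(G)+c\rk G&\ge\sum_i\rho_i\,\theta(E_i/E_{i-1})=\sum_i(\rho_i-\rho_{i-1})\,\theta(E/E_{i-1})\\
&\ge\bar\theta_{\min}(E)\sum_i(\rho_i-\rho_{i-1})\rk(E/E_{i-1})=\bar\theta_{\min}(E)\rk G.
\end{align*}
This is (a).
\end{proof}

A bundle is \emph{numerically flat} if it and its dual are nef.

\begin{thm}\label{tf}
For a smooth projective variety $X$ the following are equivalent.
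\begin{itemize}
\item[(a)] $F_*W$ is Gieseker semistable for every Gieseker semistable torsion free sheaf $W$.
\item[(b)] Every quotient $Q$ of every $F^{e*}\Omega^1_X$ has $P(Q)\ge\rk(Q)P(\sO_X)$.
\item[(c)] For some $e$ there is an exact sequence of bundles
$$0\to B_+\to F^{e*}\Omega^1_X\to B_0\to0$$
with $L_{\min}(B_+)>0$ and $B_0$ numerically flat. Either end may be zero.
\end{itemize}
\end{thm}

\begin{proof}
Put $\sA=F_*\sO_X$, and assume (a). Then $E=F^{e+1}_*\sO_X$ is Gieseker semistable. As in the proof of \eqref{adj}, the last Harder--Narasimhan quotient of $\sA\otimes E=F_*F^*E$ receives a nonzero map from $E$. So every quotient sheaf of $\sA\otimes E$ of positive rank has reduced Hilbert polynomial at least $\bar P(E)$. By \eqref{P}, $F^{e+1}_*Q$ is a quotient of $\sA\otimes E=F^{e+1}_*F^{e*}\sP$. This gives (b).

Assume (b). Then $L_{\min}(\Omega^1_X)\ge0$, and we may assume equality. Let $Q$ be the last quotient in the slope filtration of $F^{e*}\Omega^1_X$, $e\gg0$. It is strongly semistable of degree zero, and we must show that it is a numerically flat bundle. This is clear if $n=1$. If $n\ge2$, the coefficient of $m^{n-2}$ in (b) for $F^{s*}Q$ gives
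$$p^{2s}\ch_2(Q)H^{n-2}+O(p^s)\ge0.$$
Hence $\ch_2(Q^{\vee\vee})H^{n-2}\ge\ch_2(Q)H^{n-2}\ge0$. On the other hand $\ch_2(Q^{\vee\vee})H^{n-2}\le0$, by Bogomolov's inequality for strongly semistable sheaves \cite[Theorem 3.2]{L1} and the Hodge index theorem. A strongly semistable reflexive sheaf with $\ch_1H^{n-1}=\ch_2H^{n-2}=0$ is a numerically flat bundle, with the Hilbert polynomial of a trivial bundle \cite[Theorem 4.1, Proposition 5.1]{L2}. This applies to $Q^{\vee\vee}$. Now (b) gives $P(Q)\ge P(Q^{\vee\vee})$, so $Q=Q^{\vee\vee}$. This proves (c).

Assume (c), and put $s=e+1$. The class $\alpha=p^{-ns}[F^s_*\sO_X]$ has rank one, so it is invertible in $K^0(X)_\Q$. Let $P_\gamma$ be the polynomial attached to $\gamma=F^{s*}\alpha^{-1}$, while $P$ remains the usual Hilbert polynomial. By the projection formula,
\begin{equation}\label{twist}
P_\gamma(F^{s*}M)(p^sm)=p^{ns}P(M)(m).
\end{equation}

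Call a sheaf $B$ \emph{good} if $M\ge t$ implies $B\otimes M\ge t$, for $\sO_X$-modules and $\theta=P_\gamma$. Quotients, extensions and tensor products of good sheaves are good. It is enough to test the condition on torsion free $M$ which are semistable for $P_\gamma$, with $t=\bar\theta(M)$. So nef sheaves are good, by Proposition \ref{tensor} (i). The bundle $B_+$ is good too: such an $M$ is slope semistable, and by Proposition \ref{slopetensor} every quotient of $B_+\otimes M$ of positive rank has slope greater than $\mu(M)$. Therefore $F^{e*}\Omega^1_X$ is good. By \eqref{P}, so is $F^{s*}\sA$.

Thus the conditions of Lemma \ref{balanced} hold for $F^{s*}\sA$, with $\theta=P_\gamma$ and $c=0$. Pulling back balanced pairs and using \eqref{twist}, we see that they hold for $\sA$, with $\theta=P$ and $c=0$. Let $W$ be torsion free and Gieseker semistable, and let $E\subset F_*W$ be the first step of the Harder--Narasimhan filtration. Then
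$$\bar P(E)\le\bar P(\sA E)\le\bar P(F_*W),$$
where the second inequality holds because $\sA E$ comes from a subsheaf of $W$. So $F_*W$ is Gieseker semistable.
\end{proof}

\section{The optimal bound of instability}

In this section $\theta=\deg$, and stability is slope stability. For $e\gg0$, let $p^e\lambda_1\ge\dots\ge p^e\lambda_n$ be the Harder--Narasimhan slopes of $F^{e*}\Omega^1_X$, each repeated according to the rank. The $\lambda_i$ do not depend on $e$.

\begin{defn}
We put
$$c(X)=\sup_{e,\sR}\frac{-\mu(\sR)}{p^e},\qquad\delta(X)=\sum_{i=1}^n\max\{0,-\lambda_i\},$$
where $e\ge0$ and $\sR$ runs over the nonzero torsion free quotient algebras of $F^{e*}\sP$.
\end{defn}

\begin{lem}\label{estimate}
$\dfrac{\delta(X)}{n+1}\le c(X)\le\dfrac{p-1}{2}\,\delta(X)$.
\end{lem}

\begin{proof}
For $e\gg0$, the bundle $F^{e*}\Omega^1_X$ has a torsion free quotient $Q$, possibly zero, of degree $-p^e\delta(X)$. The quotient algebra $\sO_X\oplus Q$ of $F^{e*}(\sP/J^2)$ gives the lower bound.

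Let $\sR$ be a nonzero torsion free quotient algebra of $F^{e*}\sP$. After a further pull-back we may assume $e\gg0$. Filter $\sR$ by the powers of the image $J_\sR$ of $F^{e*}J$. The graded algebra is a quotient of $\Sym(F^{e*}\Omega^1_X)$. Filter it again by the multiplicative filtration induced by the Harder--Narasimhan filtration of $F^{e*}\Omega^1_X$, using the slopes as weights. In the resulting bigraded algebra, a piece of weight $t$ is a quotient of a sum of tensor products of strongly semistable sheaves, each product having slope $t$. So its degree is at least $t$ times its rank.

At the generic point, this algebra is generated by homogeneous elements $y_1,\dots,y_n$ of weights $p^e\lambda_i$, with $y_i^p=0$. The standard monomials for any monomial order form a basis. Their exponents form a set $\Sigma\subset\{0,\dots,p-1\}^n$ which is closed under lowering coordinates. Hence
\begin{equation}\label{monomial}
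\frac{\mu(\sR)}{p^e}\ge\sum_i\lambda_i\bar a_i,\qquad\bar a_i=\frac1{|\Sigma|}\sum_{a\in\Sigma}a_i.
\end{equation}
Every line parallel to the $i$-th axis meets $\Sigma$ in an initial segment of $\{0,\dots,p-1\}$. So $0\le\bar a_i\le(p-1)/2$, and the upper bound follows.
\end{proof}

For an $\sA$-module $M\ne0$ which is torsion free over $\sO_X$, let $\mu^\sA_{\max}(M)$ be the largest slope of a nonzero $\sA$-submodule. The next proposition determines the optimal bound for the direct image under any finite morphism onto $X$.

\begin{prop}\label{algebra}
Let $\rk\sA>0$. For a real number $c$ the following are equivalent.
\begin{itemize}
\item[(a)] $F^{e*}\sA\ge-p^ec$, as a module over itself, for every $e\ge0$.
\item[(b)] $\sA\otimes E\ge\mu_{\min}(E)-c$ for every torsion free $E\ne0$.
\item[(c)] $\mu_{\max}(M)\le\mu^\sA_{\max}(M)+c$ for every torsion free $\sA$-module $M\ne0$.
\end{itemize}
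\end{prop}

\begin{proof}
Assume (a), and let $(E,G)$ be balanced. Choose $e$ such that the Harder--Narasimhan quotients $E'$ of $F^{e*}E$ are strongly semistable. Proposition \ref{slopetensor} gives $F^{e*}\sA\otimes E'\ge\mu(E')-p^ec$. By Lemma \ref{balanced} for the balanced pair $(F^{e*}E,F^{e*}G)$, we get $\deg G\ge(\mu(E)-c)\rk G$. The same lemma now gives (b).

Assume (b), and let $\sR$ be a quotient algebra of $F^{e*}\sA$ of rank $s>0$. Put $E=F^e_*\sO_X$ and $G=F^e_*\sR$. Since $\sA\otimes E=F^e_*F^{e*}\sA$, this is a pair of ratio $s$. Choose rational sections $a_1,\dots,a_s$ of $\sA$ whose pull-backs form a basis of the generic fibre of $\sR$. For $E'\subset E$, the sum $\sum a_iE'$ is direct in the generic fibre of $G$. So the pair is balanced, and $\mu(G)\ge\mu(E)-c$ by Lemma \ref{balanced}. Now recall from \cite[Lemma 4.2]{S1} that
\begin{equation}\label{slope}
p\,\mu(F_*W)=\mu(W)+\kappa,\qquad\kappa=\frac{p-1}2K_X\cdot H^{n-1}.
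\end{equation}
By additivity this holds for every sheaf $W$ of positive rank. It gives $\mu(G)-\mu(E)=\mu(\sR)/p^e$, and (a) follows.

If (b) holds and $E\subset M$ is the maximal destabilizing subsheaf, then $\mu(\sA E)\ge\mu(E)-c$. This is (c). Conversely, assume (c), and let $G$ be a torsion free quotient module of $\sA\otimes E$ of minimal slope. Then $\mu^\sA_{\max}(G)=\mu(G)$. The map $E\to G$ is nonzero, so $\mu_{\min}(E)\le\mu_{\max}(G)\le\mu(G)+c$. This is (b).
\end{proof}

\begin{thm}\label{bound}
Let $X$ be any smooth projective variety, and let $\kappa$ be as in \eqref{slope}. Every torsion free sheaf $W\ne0$ satisfies
\begin{gather*}
\mu_{\max}(W)\le p\,\mu_{\max}(F_*W)-\kappa\le\mu_{\max}(W)+c(X),\\
\mu_{\min}(W)\ge p\,\mu_{\min}(F_*W)-\kappa\ge\mu_{\min}(W)-c(X),\\
\I(W)\le p\,\I(F_*W)\le\I(W)+2c(X).
\end{gather*}
For every $(X,H)$, each of the three lines fails for some vector bundle $W$ if $c(X)$ is replaced by a smaller number.
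\end{thm}

\begin{proof}
Take $\sA=F_*\sO_X$. By \eqref{slope}, $p\,\mu^\sA_{\max}(F_*W)=\mu_{\max}(W)+\kappa$. The least $c$ satisfying Proposition \ref{algebra} (a) is $c(X)/p$. This proves the first line, and its optimality among torsion free sheaves. The second line follows from the duality $(F_*W)^\vee\cong F_*(W^\vee\otimes\omega_X^{1-p})$. The third is the difference of the first two.

Let $c'<c(X)$, and choose $W$ with $p\,\mu_{\max}(F_*W)-\kappa>\mu_{\max}(W)+c'$. We may take $W$ reflexive, so that it is the kernel of a map of bundles $E_0\to E_1$. Choose a surjection $V=\sO_X(-a)^{\oplus s}\to E_1$ with $\mu(V)\le\mu_{\max}(W)$. The kernel $W_1$ of $E_0\oplus V\to E_1$ is a bundle containing $W$, and $W_1/W\subset V$. So $\mu_{\max}(W_1)=\mu_{\max}(W)$, and $W_1$ violates the first line with $c'$.

By duality, $W_2=W_1^\vee\otimes\omega_X^{1-p}$ violates the second line. Consider $W_1(pb)\oplus W_2$ for $b\gg0$. For this bundle and for its direct image, $\mu_{\max}$ comes from the first summand and $\mu_{\min}$ from the second. So it violates the third line.
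\end{proof}

\begin{cor}\label{formula}
We always have $p\,\I(F_*W)\le\I(W)+(p-1)\delta(X)$. If $n\le2$, or if the Harder--Narasimhan quotients of $\Omega^1_X$ are strongly semistable, then $c(X)=\frac{p-1}2\delta(X)$, so that this bound is optimal.
\end{cor}

\begin{proof}
The inequality follows from Theorem \ref{bound} and Lemma \ref{estimate}. For the equality we may assume $\delta(X)>0$.

Suppose that the quotients are strongly semistable. Let $\sF\subset T_X$ be the part of the Harder--Narasimhan filtration with positive slopes, and $s$ its rank. Then $\deg\sF=\delta(X)$. All maps from $\sF\otimes\sF$ or $F^*\sF$ to $T_X/\sF$ vanish, so $\sF$ is closed under brackets and $p$-th powers. On the open set $U$ where it is a subbundle, it defines a finite flat map $U\to Y$ of degree $p^s$, through which $F$ factors, with $\Omega^1_{U/Y}=\sF^\vee$ \cite{Ek}.

The algebra of $U\times_YU$ extends to a torsion free quotient $\sR$ of $\sP$. On $U$ its graded pieces are quotients of the ${\rm T}^\ell(\sF^\vee)$, and they are equal to them because both total ranks are $p^s$. The $\ell$-th piece has slope $-\ell\delta(X)/s$, and the ranks are symmetric about $\ell=s(p-1)/2$. Hence $\mu(\sR)=-\frac{p-1}2\delta(X)$.

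If $n\le2$, the only other case is that of a surface with $\Omega^1_X$ semistable but not strongly semistable. Let $e\ge1$ be minimal such that $F^{e*}\Omega^1_X$ is unstable. By Cartier descent, the canonical connection does not preserve its destabilizing subsheaf. This gives
$$p^e(\lambda_1-\lambda_2)\le\mu(\Omega^1_X)=(\lambda_1+\lambda_2)/2.$$
So $\lambda_2>0$ and $\delta(X)=0$.
\end{proof}

The formula of Corollary \ref{formula} does not extend to dimension three.

\begin{prop}\label{example}
For every $p\ge3$ there is a polarized smooth threefold with $0<c(X)<\frac{p-1}2\delta(X)$.
\end{prop}

\begin{proof}
Let $S\subset\bP^3$ be a general quartic, with hyperplane class $h$. It has a point $x$ at which the second fundamental form is nondegenerate. Let $\pi:X\to S$ be the bundle of lines in $F^*T_S$, with tautological subbundle $L$, and put $\xi=-c_1(L)$. Then $\xi^3=-24p^2$, $\xi^2h=0$ and $\xi h^2=4$. Since $\Omega^1_S(2)$ is globally generated, $\xi+2ph$ is nef, and $H=3\xi+7ph$ is ample. We find
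$$\deg L=-\xi H^2=20p^2>0.$$
As $dF=0$, we have $\Omega^1_X=\pi^*\Omega^1_S\oplus L^2$. So the Harder--Narasimhan quotients of $F^*\Omega^1_X$ are $L^{2p}$, $L$ and $L^{-1}$. Thus $\delta=\delta(X)=\deg L/p$, and $c(X)>0$.

Suppose that $c(X)=\frac{p-1}2\delta$. Let $\sI$ be the kernel of $F^*(J/J^3)\to F^*\Omega^1_X\to L^{-1}$. We first show that $L_{\min}(\sI)\le-2\deg L$. For small $\epsilon>0$, choose $e\ge1$ and $\sR$ with $\mu(\sR)/p^e\le-\frac{p-1}2\delta+\epsilon$. Only finitely many sets $\Sigma$ can occur in \eqref{monomial}, and $\lambda_1,\lambda_2>0$. So the monomial basis must be $1,y_3,\dots,y_3^{p-1}$. The degrees of the graded pieces then exceed their lower bounds by at most $p^{e+1}\epsilon$ in total. Hence $\sR/J_\sR^3$ has rank $3$ and degree at most $p^e(-3\delta+p\epsilon)$. The image of $F^{(e-1)*}\sI$ in it has rank one, with quotient $\sO_X\oplus F^{(e-1)*}L^{-1}$. This image therefore has degree at most $p^e(-2\delta+p\epsilon)$. Letting $\epsilon\to0$ proves the claim.

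The bundle $\sI$ has a filtration with invertible quotients. All have nonnegative degree, except the quotient $L^{-2}$ of $\Sym^2F^*\Omega^1_X\subset\sI$. So for $e\gg0$ the last Harder--Narasimhan quotient of $F^{e*}\sI$ has rank one, and it agrees in codimension one with $\Lambda^{-2}$, where $\Lambda=F^{e*}L$. We obtain a map $F^{e*}\sI\to\Lambda^{-2}$ which extends the natural surjection on the symmetric square. The quotient of $F^{(e+1)*}(\sP/J^3)$ by its kernel is an algebra with graded pieces $\sO$, $\Lambda^{-1}$, $\Lambda^{-2}$.

Write $X'$ for the source of $F^{e+1}$, and put $g=\pi\circ F^{e+1}$. Via $\Lambda\subset g^*T_S$, the closed points of $X'$ correspond bijectively to the pairs formed by a point of $S$ and a tangent line $\ell$ there. The spectrum of our algebra maps to $X$ by the second projection, and then to $S$. This gives a family over $X'$ of curvilinear subschemes of $S$ of length $3$, tangent to $\ell$. Let $\sK$ be the rank two bundle of linear forms vanishing on $\ell$. Restricting forms to these subschemes defines
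$$\beta:\sK\to\Lambda^{-2}\otimes g^*\sO_S(1).$$
This map is nonzero wherever $\ell$ is not isotropic for the second fundamental form, since $\ell\cap S$ then has length $2$ at the point of tangency.

Choose a non-isotropic tangent line $\ell$ at $x$, and a point $y\in\ell\setminus S$. The polar curve of $y$ consists of the points of $S$ whose tangent plane contains $y$. It is smooth at $x$, and its tangent line $\ell'$ is orthogonal to $\ell$ for the second fundamental form. So $\ell'\ne\ell$, and $\ell'$ is not isotropic. Let $C$ be the component through $x$. The lines joining the points of $C$ to $y$ define an integral curve in $X'$. On this curve $\Lambda=g^*\sO_S(1)$ and $\det\sK=g^*\sO_S(-1)$. Thus $\beta$ is a nonzero section of $\sK^\vee\otimes\det\sK=\sK$, that is, a constant linear form vanishing on $y$ and on $C$. Its plane contains $\ell$ and $\ell'$, so it is the tangent plane at $x$. But a smooth branch of the tangent plane section at $x$ has an isotropic tangent line. This contradicts the fact that $\ell'$ is not isotropic.
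\end{proof}

\end{document}
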